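\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\gp}{\mathbb{P}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dic}{\mathrm{dic}}
\newcommand{\lcm}{\mathrm{lcm}}

\title[The Poincar\'e problem with one dicritical divisor]{The Poincar\'e problem with one dicritical divisor: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galindo and Monserrat that bounds the degree of the rational first integral of a plane foliation with one dicritical divisor and decides whether such an integral exists. The proof uses no intersection theory. The decision procedure reduces to computing kernels of linear maps built from the exterior derivative of the $1$-form of the foliation, and it does not need the resolution of singularities as an input.
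\end{abstract}

\maketitle

\section{Introduction and Results}

Let $\cf$ be a singular algebraic foliation on the complex projective plane $\gp^2$. Poincar\'e \cite{poi} pointed out that the search for a rational first integral of $\cf$ becomes a finite computation as soon as its degree is bounded, and the request for such a bound in terms of the degree of $\cf$ now bears his name. Some hypothesis is needed, as the linear foliations with first integrals $x^m/y^n$ show. In this note the hypothesis is $\dic(\cf)=1$: exactly one exceptional divisor of the minimal resolution of $\cf$ fails to be invariant.

The subject goes back to Darboux \cite{dar}, who built first integrals out of invariant curves, a method completed by Jouanolou \cite{jou}. The degree of an invariant curve was bounded by Cerveau and Lins Neto \cite{ce-li} for nodal curves, and by Carnicer \cite{car} for curves avoiding the dicritical singularities. Lins Neto \cite{l-n} showed that fixing the analytic type of the singularities does not bound the degree of a first integral. Algorithms based on the resolution of $\cf$ can be found in \cite{g-m-1,g-m,g-m-p}.

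The case $\dic(\cf)=1$ was settled by Galindo and Monserrat \cite[Theorem 1]{g-m}. To obtain their bound, they identify the resolution of the dicritical singularities with that of the pencil of invariant curves. They then combine an inequality of Kaliman \cite{kal} on reducible fibers, a result of Poincar\'e on multiple fibers and a formula of Serrano \cite{ser} for the relative tangent sheaf, and distinguish three cases. Their decision procedure consists of two algorithms, which intersect a quadric with a linear space in the projectivized Picard group, search a finite set of divisors and compute linear systems with infinitely near base points.

We prove the theorem without quoting any of those results. For the bound we keep the outline of \cite{g-m}: the curves of the pencil are irreducible, at most two are multiple, and a count of degrees concludes. Each step gets a direct proof of one or two paragraphs. The first follows from the fact that a regular function on a complete irreducible curve is constant, and the second from the simple connectedness of the punctured plane. The three cases become a single formula for the $1$-form $\Om$ of $\cf$. The algorithm is different from that of \cite{g-m}. Differentiating the formula gives $\dd\Om=\mathrm{const}\cdot\dd P\wedge\dd Q$, so the two curves $P=0$ and $Q=0$ that determine the first integral solve a \emph{linear} equation read off from $\Om$.

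Several ingredients have earlier sources. Lemma \ref{irr} is a special case of Kaliman's inequality, and its proof adapts the familiar device of forming a function whose divisor is supported on invariant curves (compare \cite{jou} and \cite[Theorem 3.2]{lpt}). Lemma \ref{hal} is a classical theorem of Halphen. Loray, Pereira and Touzet \cite[Theorem 3.3]{lpt}, following Lins Neto, prove it by reducing to the platonic triples and lifting to a covering; we give the usual orbifold form of that lifting, which needs no reduction. The passage from the two lemmas to Proposition \ref{form} is also made, for other foliations, in \cite[Proposition 3.5]{lpt}.

We close the introduction with the statement and the plan of the paper. Clause b) is slightly stronger than in \cite{g-m}, where the resolution of the dicritical singularities is a second input.

\begin{teo}[Galindo and Monserrat]\label{main}
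Suppose that a foliation $\cf$ on $\gp^2$ has degree $r$ and satisfies $\dic(\cf)=1$.
\begin{description}
\item[a)] When $\cf$ has a rational first integral, the degree $d$ of its general integral invariant curve satisfies
$$d\leq \frac{(r+2)^2}{4}.$$
\item[b)] There is an algorithm which, from a homogeneous $1$-form defining $\cf$ alone, determines whether a rational first integral exists and, if so, returns a primitive one.
\end{description}
\end{teo}

Section \ref{sec2} fixes the notation and states the classical facts we use. Section \ref{sec3} contains the whole proof: first the formula for $\Om$, then the algorithm, and finally the bound. In Section \ref{sec4} we run the algorithm by hand on two examples from \cite{g-m}.

\section{Preliminaries}\label{sec2}

\subsection{Basic definitions}

In homogeneous coordinates $(x:y:z)$, a foliation $\cf$ of degree $r$ on $\gp^2$ is given by a $1$-form
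$$\Om=A\,\dd x+B\,\dd y+C\,\dd z,$$
where $A,B,C$ are coprime homogeneous polynomials of degree $r+1$ with $xA+yB+zC=0$. Write $\iota$ for contraction with the radial field $x\partial_x+y\partial_y+z\partial_z$. Then $\iota\,\Om=0$, and the formulas of Euler and Cartan give
\begin{equation}\label{euler}
\iota\,\dd\Om=(r+2)\,\Om,\qquad \iota\,\dd H=(\deg H)\,H
\end{equation}
for every homogeneous polynomial $H$. An integral (reduced and irreducible) curve $H=0$ is \emph{invariant} when $H$ divides $\Om\wedge\dd H$.

\subsection{Resolution of singularities}\label{res}

By Seidenberg's theorem \cite{seid}, there is a composition of point blow-ups $\pi:Z\to\gp^2$ such that the pull-back $\tilde\cf$ of $\cf$ has only simple singularities, finite in number. We take $\pi$ minimal.

\begin{de}
An irreducible exceptional curve of $\pi$ is \emph{dicritical} if it is not invariant by $\tilde\cf$. The number of such curves is $\dic(\cf)$.
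\end{de}

The only local property we need is that at most two invariant branches pass through a simple singularity, and exactly one through a regular point \cite[Chapter 1]{bru}.

\subsection{Rational first integrals}

A \emph{rational first integral} of $\cf$ is a non-constant rational function $f$ on $\gp^2$ with $\Om\wedge\dd f=0$. Write $f=F/G$, with $F$ and $G$ coprime and homogeneous of the same degree, which is called the degree of $f$. We consider the pencil of curves
$$C_t=\{F-tG=0\}\quad (t\in\gc),\qquad C_\infty=\{G=0\}.$$
Their components are exactly the integral invariant curves of $\cf$. A change of basis of the pencil replaces $f$ by a M\"obius transform of it. We call $f$ \emph{primitive} if $C_t$ is integral for all but finitely many $t$. By Bertini's theorem \cite{kle}, a foliation with a rational first integral has a primitive one, and its degree is the number $d$ of Theorem \ref{main}.

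\subsection{Triangle functions}\label{tri}

Take three distinct points $t_1,t_2,t_3\in\gp^1$ and integers $k(t_1),k(t_2),k(t_3)\geq2$, and put $k(t)=1$ at all other points. Then there are a Riemann surface $T$ and a surjective holomorphic map $J:T\to\gp^1$ with this property: \emph{every $t\in\gp^1$ is the center of a coordinate disc $\Delta$ such that $J^{-1}(\Delta)$ is a disjoint union of discs, on each of which $J$ has the form $w\mapsto w^{k(t)}$.}

This is Schwarz's construction \cite{sch} (see also \cite[Appendix E]{mil}). One maps a spherical, Euclidean or hyperbolic triangle with angles $\pi/k(t_i)$ conformally onto a half-plane, and extends the map by reflection.

\section{Foliations with a single dicritical divisor}\label{sec3}

In the next three statements, $\cf$ is a foliation of degree $r$ with $\dic(\cf)=1$, and $f=F/G$ is a primitive rational first integral of degree $d$. We denote by $E$ the dicritical divisor and by $U$ the complement in $\gp^2$ of the finite set $\{F=G=0\}$. The map $f:U\to\gp^1$ is holomorphic and non-constant, hence open.

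\begin{lem}\label{irr}
Every member of the pencil is a power of an irreducible polynomial.
\end{lem}

\begin{proof}
Suppose that some member, say $F$, has two non-proportional irreducible factors $P$ and $Q$, and set $h=P^{\deg Q}/Q^{\deg P}$. Exchanging $P$ and $Q$ inverts $h$, so we may assume that $h\circ\pi$ has no pole along $E$. Its poles are then the strict transform of $Q=0$ and some exceptional curves other than $E$. All of these are invariant by $\tilde\cf$.

By Subsection \ref{res}, for all but finitely many $t$ the strict transform of $C_t$ is an integral curve through no singularity of $\tilde\cf$, and so it meets no other integral invariant curve. Thus $h\circ\pi$ is regular on this complete curve. Therefore $h$ is constant on $C_t$ for all but finitely many $t$.

Now choose $p,q\in U$ with $P(p)=0\neq Q(p)$ and $Q(q)=0\neq P(q)$. We have $|h|<1$ on a neighborhood of $p$ and $|h|>1$ on a neighborhood of $q$. Since $f$ is open and $f(p)=f(q)=0$, every $C_t$ with $|t|$ small meets both neighborhoods. This is a contradiction.
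\end{proof}

\begin{lem}[Halphen]\label{hal}
At most two curves of the pencil are multiple, that is, defined by a $k$-th power with $k\geq2$.
\end{lem}

\begin{proof}
Suppose that $C_{t_i}$ is defined by a $k(t_i)$-th power, $k(t_i)\geq 2$, for three distinct values $t_1,t_2,t_3$. Take $J:T\to\gp^1$ as in Subsection \ref{tri}. Let $p\in U$ and $t=f(p)$. On a small ball $N$ around $p$, the map $f$, read in the coordinate of the disc $\Delta$ centered at $t$, is a local equation of $C_t$. Hence it equals $\varphi^{k(t)}$ for a holomorphic function $\varphi\not\equiv0$. On any connected open subset of $N$, the holomorphic solutions $g$ of $J\circ g=f$ are therefore the maps $w=\zeta\varphi$, with $\zeta^{k(t)}=1$, into one of the discs above $\Delta$. So the germs of solutions form a covering space of $U$. As $U$ is simply connected, there is a global solution $g:U\to T$.

Take $p\in U$ with $f(p)=t_1$. The map $g$ is open and $J$ is ramified at $g(p)$. Hence, for every $t\neq t_1$ close to $t_1$, the set $g(U)$ contains two points of $J^{-1}(t)$. Then $g$ is a non-constant map from $C_t\cap U$ to the discrete set $J^{-1}(t)$, and $C_t\cap U$ is disconnected. But for general $t$ it is an irreducible curve minus finitely many points, which is connected.
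\end{proof}

\begin{pro}\label{form}
There are irreducible homogeneous polynomials $P$ and $Q$, of degrees $a\leq b$, such that, up to a non-zero constant factor,
\begin{equation}\label{nf}
\Om=b\,Q\,\dd P-a\,P\,\dd Q .
\end{equation}
Moreover $a+b=r+2$, $d=\lcm(a,b)$, and every integral invariant curve has degree $a$, $b$ or $d$.
\end{pro}

\begin{proof}
By the two lemmas we can choose the basis of the pencil so that $F=P^m$ and $G=Q^n$, where $P$ and $Q$ are irreducible of degrees $a\le b$ and $m,n\geq1$, and so that $F-tG$ is irreducible for every $t\in\gc^*$. This gives the last assertion. The exponents $m$ and $n$ are coprime, since otherwise $P^m-Q^n$ would factor. From $d=ma=nb$ we get $d=\lcm(a,b)$ and $(b,a)=c\,(m,n)$, with $c=\gcd(a,b)$. Let $\omega$ be the right-hand side of (\ref{nf}). Then
$$G^2\,\dd f=G\,\dd F-F\,\dd G=c^{-1}P^{m-1}Q^{n-1}\,\omega .$$
Thus $\omega$ is a polynomial multiple of $\Om$, and (\ref{nf}) will follow if no irreducible polynomial $R$ divides $\omega$.

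Note that $R$ never divides $S\,\dd R$ when $S$ is prime to $R$, because the partial derivatives of $R$ have smaller degree than $R$. This shows that neither $P$ nor $Q$ divides $\omega$. If some other $R$ does, then $\dd f$ vanishes along $R=0$, so $f$ takes a constant value $t\in\gc^*$ on that curve. Since $F-tG$ is irreducible, we may take $R=F-tG$. But then $G\,\dd F-F\,\dd G=G\,\dd R-R\,\dd G$, so $R$ divides $G\,\dd R$, which is again impossible.

Finally, comparing degrees in (\ref{nf}) gives $r+1=a+b-1$.
\end{proof}

We now drop the assumption that $\cf$ has a first integral. For $i\geq1$, consider the vector space
$$W_i=\{H\in\gc[x,y,z] \text{ homogeneous of degree } i \mid \dd H\wedge\dd\Om=0\}.$$
In coordinates, its elements are the solutions of degree $i$ of the linear equation
\begin{equation}\label{curl}
(C_y-B_z)H_x+(A_z-C_x)H_y+(B_x-A_y)H_z=0 .
\end{equation}

\begin{alg}\label{alg}
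$\;$

\noindent{\it Input:} A $1$-form $\Om$ defining a foliation $\cf$ of degree $r$ with $\dic(\cf)=1$.

\noindent{\it Output:} A primitive rational first integral of $\cf$, or ``0'' if $\cf$ has no rational first integral.

\begin{itemize}
\item[1.] For $i=1,2,\ldots,\lfloor (r+2)/2\rfloor$, in this order:
\begin{itemize}
\item[1.1.] Set $j=r+2-i$ and $e=\gcd(i,j)$, and compute bases of $W_i$ and $W_j$.
\item[1.2.] If $\dd H\wedge\dd K\neq0$ for some $H$ in the first basis and some $K$ in the second, return $h=H^{j/e}/K^{i/e}$.
\end{itemize}
\item[2.] Return ``0''.
\end{itemize}
\end{alg}

\begin{proof}[Proof of clause b) of Theorem \ref{main}]
Suppose that the algorithm returns a function $h$. The independent forms $\dd H$ and $\dd K$ both have zero product with $\dd\Om$, so $\dd\Om=\lambda\,\dd H\wedge\dd K$ for a rational function $\lambda$. Contracting and using (\ref{euler}), we get
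$$(r+2)\,\Om=\lambda\,(iH\,\dd K-jK\,\dd H)=-e\lambda HK\,\frac{\dd h}{h}.$$
Hence $h$ is a rational first integral.

Conversely, suppose that $\cf$ has a rational first integral. Differentiating (\ref{nf}) gives, up to a non-zero constant factor,
$$\dd\Om=\dd P\wedge\dd Q ,$$
and this form is not zero by (\ref{euler}). So $P\in W_a$ and $Q\in W_b$, where $b=r+2-a\geq a$. By bilinearity, the test in Step 1.2 succeeds for $i=a$, and the algorithm returns a function $h$ at some $i\leq a$.

It remains to see that $h$ is primitive. Its zeros form an invariant curve contained in $H=0$, so $i\geq a$ by the last assertion of Proposition \ref{form}. Thus $(i,j)=(a,b)$, and $h$ has degree at most $\lcm(a,b)=d$. As $h$ is constant on each of the infinitely many integral invariant curves of degree $d$, these curves are whole members of its pencil. Hence $h$ is primitive.
\end{proof}

We end with the bound.

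\begin{proof}[Proof of clause a) of Theorem \ref{main}]
By Proposition \ref{form},
\[
d=\lcm(a,b)\leq ab\leq\frac{(a+b)^2}{4}=\frac{(r+2)^2}{4}.\qedhere
\]
\end{proof}

\begin{rem}
Algorithm \ref{alg} works over the field generated by the coefficients of $\Om$, and its linear systems only involve unknown polynomials of degree at most $r+1$. A function it returns is a first integral whatever the value of $\dic(\cf)$. The hypothesis $\dic(\cf)=1$ serves to justify the answer ``0'' and the primitivity of the output.
\end{rem}

\section{Examples}\label{sec4}

Both foliations below have degree $4$ and, according to \cite[Examples 2 and 4]{g-m}, one dicritical divisor. There they are treated by means of a configuration of $19$ infinitely near points.

\begin{exa}
Let
$$\Om_0=3x^2z^3\,\dd x-5y^4z\,\dd y+(5y^5-3x^3z^2)\,\dd z .$$
Equation (\ref{curl}) becomes $5y^4H_x+3x^2z^2H_y=0$. Here $W_1$ is spanned by $z$, and $W_5$ by $z^5$ and $y^5-x^3z^2$. With these bases the algorithm stops at $i=1$ and returns $z^5/(y^5-x^3z^2)$.
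\end{exa}

\begin{exa}
Let $\Om=\Om_0+yz^3(x\,\dd y-y\,\dd x)$. Equation (\ref{curl}) becomes
$$(10y^4-xyz^2)H_x+(6x^2-y^2)z^2H_y+yz^3H_z=0 .$$
Let $H$ be a homogeneous solution of degree $1$, $2$ or $3$. Then $z^2$ divides $H_x$, so $H=c\,xz^2+L(y,z)$ with $c\in\gc$. The coefficients of $x^2$, $x$ and $1$ in the equation give, in turn, $L_y=0$, $c=0$ and $L_z=0$. Thus $W_1=W_2=W_3=0$, and the foliation has no rational first integral.
\end{exa}

\end{document}
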